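\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Rational curves on del Pezzo manifolds in any characteristic]{The spaces of rational curves on del Pezzo manifolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the components of the Kontsevich spaces of rational curves on del Pezzo manifolds of Picard rank $1$ and dimension $n\ge 4$ in every characteristic. These spaces have the expected dimension. They are irreducible with exactly one exception in each dimension: in characteristic $5$, the space of lines on the weighted Fermat sextic has two components.
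\end{abstract}
\maketitle

\section{Introduction}
We fix an algebraically closed field $k$ of arbitrary characteristic $p\ge 0$. Mori's method covers every Fano manifold over $k$ by rational curves (see \cite[V.1]{Kol}). One would like to know how many families of rational curves there are in each degree, and how large they are.

We answer this question for del Pezzo manifolds of Picard rank $1$. By this we mean the smooth $n$-folds $X$ in the following list of Fujita (see \cite{Fuj,KT} for the classification in positive characteristic). They satisfy $-K_X=(n-1)H$ and are sorted by the degree $\delta=H^n$:
\begin{enumerate}[(1)]
\item sextics $z^2+a_1yz+a_3z=y^3+a_2y^2+a_4y+a_6$ in $\PP(1^n,2,3)$,
\item quartics $y^2+a_2y+a_4=0$ in $\PP(1^{n+1},2)$,
\item cubics in $\PP^{n+1}$,
\item complete intersections of two quadrics in $\PP^{n+2}$,
\item linear sections of $\mathrm{Gr}(2,5)\subset\PP^9$.
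\end{enumerate}
Here $a_i$ is a form of degree $i$ in the variables of weight one. Extending the work of Coskun and Starr on cubics \cite{CS}, Okamura proved:

\begin{thm}[\cite{Oka}]\label{okamura}
If $p=0$ and $n\ge4$, then for every $d\ge1$ the Kontsevich space $\Mb_{0,0}(X,d)$ of stable maps of $H$-degree $d$ is irreducible of dimension $(n-1)d+n-3$.
\end{thm}

We remove the assumption on $p$. The statement then acquires one counterexample in each dimension. Call $X$ \emph{exceptional} if $p=5$ and $X$ is isomorphic to
\[
V(z^2-y^3-x_0^6-\dots-x_{n-1}^6)\subset\PP(1^n,2,3).
\]

\begin{thm}\label{main}
Let $X$ be a del Pezzo manifold of Picard rank $1$ and dimension $n\ge4$ over an algebraically closed field of any characteristic, and let $d\ge1$.
\begin{enumerate}[(1)]
\item The stack $\Mb_{0,0}(X,d)$ is a reduced local complete intersection of pure dimension $(n-1)d+n-3$.
\item It is irreducible unless $X$ is exceptional and $d=1$. In that case it has exactly two components.
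\item Every component of $\Mb_{0,1}(X,d)$ dominates $X$ with geometrically irreducible generic fiber. If $d\ge2$, a general stable map of degree $d$ is a free rational curve.
\end{enumerate}
\end{thm}

The bound on $n$ cannot be lowered, since for $n=3$ multiple covers of lines form additional components. Freeness can fail for $d=1$: the Fermat cubic in characteristic $2$ has no free line (see \cite[\S1]{Kit}).

The closest results in positive characteristic are the following. Glas \cite{Gla} obtained the expected dimension for $\delta=3,4$. Kitagawa \cite{Kit} proved irreducibility for cubics of dimension $n\ge4$ when $p\ne2,3$, by showing that every component contains free curves. We know of no earlier result for $\delta\le2$, $n\ge4$ and arbitrary $p>0$. In characteristic $0$, the irreducibility of the generic fiber in (3) is due to Krishna \cite{Kri}, and Theorem \ref{okamura} has been extended to coindex $3$ in \cite{JO}.

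Our proof keeps the induction on $d$ of \cite{HRS,CS,Oka}. Those papers use that curves through a general point are free, and they degenerate to chains of free lines. Neither is available here, and we make two replacements. First, to show that the lines through the generic point form an irreducible family, we prove that this family is normal. For this it suffices to control \emph{obstructed} lines. When $\delta=1$, too many obstructed lines force a Gauss map to be inseparable, and a degree count then leaves only the exceptional manifold. Second, we connect the boundary divisors of $\Mb_{0,0}(X,d)$ through a single chain of lines, which winds around a hexagon on a del Pezzo surface in $X$. This chain is a smooth point of the moduli space whether or not its lines are free.

Section 2 collects facts on Gauss maps and linear sections. Section 3 treats lines and contains most of the work. In Section 4 we carry out the induction, and in Section 5 we record the consequence for Geometric Manin's Conjecture.

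\section{Gauss maps and linear sections}
For $n\ge4$ we have $\Pic X=\mathbb{Z}H$ by Grothendieck's Lefschetz theorems \cite{SGA2}. In particular every member of $|H|$ is a prime divisor. A \emph{line} is a rational curve of $H$-degree $1$, which we identify with its normalization $f\colon\PP^1\to X$. It is \emph{obstructed} if $H^1(f^*T_X)\neq0$.

The stack $\Mb_{0,0}(X,d)$ is proper, with finite stabilizers and a projective coarse space \cite{AO}. It is locally cut out in a smooth stack by the expected number of equations, so its components have dimension at least $(n-1)d+n-3$. The locus of reducible domains, or \emph{boundary}, is locally the zero set of one function. We write $\ev_d\colon\Mb_{0,1}(X,d)\to X$ for the evaluation map, and use bend and break in the following form (cf.\ \cite[Lemma 5.1]{HRS}).

\begin{lem}\label{bb}
Let $Z\subset\ev_d^{-1}(q)$ be a closed subvariety disjoint from the boundary. Then only finitely many members of $Z$ pass through a given point $q'\ne q$. Hence the members of $Z$ sweep out a variety of dimension $\dim Z+1$.
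\end{lem}
\begin{proof}
Otherwise, after a base change, we have a nonconstant family on a ruled surface with two disjoint sections contracted to $q$ and $q'$. The pullback of $H$ is orthogonal to both sections, so its square is zero and the image of the surface is a curve. After a further base change, a third point of this curve gives a third disjoint contracted section. The surface is then a product and the family is constant, a contradiction.
\end{proof}

Suppose $\delta\le3$. Then $X=V(F)$, where $F$ has degree $e=6,4,3$ in a graded polynomial ring $A$. Let $x_0,\dots,x_m$ be the variables of weight one, so that $m=n+\delta-2$, and let $\pi\colon X\dashrightarrow\PP^m$ be the map they define. The partial derivatives of $F$ give an exact sequence
\[
0\to\OO_X\to\widehat T\to T_X\to0,\qquad \widehat T=\Ker\Bigl(\bigoplus_j\OO_X(w_j)\to\OO_X(e)\Bigr),
\]
where the $w_j$ are the weights. Define a subscheme $R\subset X$ by
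\[
R=V(F_y,F_z)\ \ (\delta=1),\qquad R=V(F_y)\ \ (\delta=2),\qquad R=X\ \ (\delta=3).
\]
Put $\Delta=\pi(R)$ if $\delta\le2$, and $\Delta=\emptyset$ if $\delta=3$. As $X$ is smooth, we have the \emph{Gauss map}
\[
\gamma=(F_{x_0}:\dots:F_{x_m})\colon R\to(\PP^m)^*.
\]
For a hyperplane $h\subset\PP^m$, the corresponding divisor $D_h\in|H|$ has singular locus $\gamma^{-1}(h)$. Consequently every line through $q\in R$ lies in $D_{\gamma(q)}$.

When $\delta=1$, the map $\pi$ has a single base point $w$, and $w\notin R$. The closures of its fibers, which we simply call fibers, are Weierstrass curves with origin $w$. The points of $R$ are their singular points. The lines through $w$ are the singular fibers, and we call them \emph{vertical}. Every other line maps isomorphically onto a line of $\PP^m$, as does every line when $\delta=2$.

\begin{lem}\label{gauss}
Let $\delta\le3$.
\begin{enumerate}[(1)]
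\item If $n\ge2$, then $\gamma$ is finite and $R$ has pure codimension $3-\delta$ in $X$.
\item If $n\ge1$, no nonzero derivation of $A$ of negative weight kills $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $\gamma$ is finite since $\gamma^*\OO(1)$ is ample. Let $\delta\le2$. By Euler's relation, $(F_{x_i})$ is a nowhere vanishing section of $\pi^*\Omega_{\PP^m}(e)$ on $R$. The top Chern class of $\Omega_{\PP^m}(e)$ has degree $((e-1)^{m+1}+(-1)^m)/e\ne0$, and $\pi|_R$ is finite. So $\dim R<m$, as required.

(2) Let $\theta$ have weight $-i<0$ and kill $F$. If $n=1$, then $\theta$ is a section of $\widehat T(-i)$, which is an extension of negative line bundles. Thus $\theta=0$. Let $n\ge2$. If $\theta$ kills all the $x_j$, it is a relation among $F_y,F_z$ (or just $F_y$) whose coefficients have smaller degree than these. By (1) it is zero. Otherwise we may assume $\theta(x_0)=1$ and $\theta(x_j)=0$ for $j>0$. Then $F_{x_0}$ is a combination of the other $n+1$ partial derivatives. These therefore form a system of parameters, hence a regular sequence, in the Cohen--Macaulay ring $A/(F)$. Subtracting $x_0\theta$ from the Euler derivation gives a relation among them in which $F_{x_1}$ has coefficient $x_1$. This is impossible, as they all have degree at least $2$.
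\end{proof}

\begin{lem}\label{surface}
The intersection of $n-2$ general members of $|H|$ is a smooth del Pezzo surface of degree $\delta$.
\end{lem}
\begin{proof}
For $\delta\ge3$ this is Bertini's theorem. For $\delta\le2$ the surface lies over a linear space $\Lambda\subset\PP^m$ of dimension $\delta$. It is singular at $q$ exactly when $q\in R$ and $\pi(q)\in\Lambda\subset\gamma(q)$. Such pairs $(q,\Lambda)$ form a family of dimension $m-1+\delta(m-1-\delta)$, one less than the dimension of the Grassmannian.
\end{proof}

We recall a fact on Weierstrass equations from the proof of \cite[VII.1.3]{Sil}. Suppose that two such equations over a normal domain are related, over its fraction field, by $y=u^2y'+r$ and $z=u^3z'+u^2\sigma y'+\tau$. If $u$ lies in the domain, then so do $r,\sigma,\tau$.

For $\delta=1$ and a line $\ell\subset\PP^m$, let $\Sigma_\ell\subset X$ be the surface over $\ell$.

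\begin{lem}\label{cone}
Let $\delta=1$ and $\ell\not\subset\Delta$. Suppose that infinitely many lines of $\Sigma_\ell$ pass through a point $q\ne w$, and let $t$ be a linear form on $\ell$ vanishing at $\pi(q)$. Then a substitution
\[
y\mapsto y+r,\qquad z\mapsto z+\sigma y+\tau,
\]
with forms $r,\sigma,\tau$ on $\ell$ of degrees $2,1,3$, turns the equation of $\Sigma_\ell$ into the equation $E(t,y,z)$ of a smooth curve in $\PP(1,2,3)$. The point $q$ is the vertex $t=y=z=0$, which is a cusp of its fiber. The nonvertical lines of $\Sigma_\ell$ are given by $y=bt^2$, $z=ct^3$ with $E(1,b,c)=0$.
\end{lem}
\begin{proof}
If the Weierstrass equation over $\ell$ were minimal, its minimal regular model would be a rational elliptic surface. All its sections would be $(-1)$-curves, so $\Sigma_\ell$ would contain only finitely many lines. Hence the minimal equation has trivial fundamental line bundle, and thus constant coefficients. By the fact just recalled, a substitution as above gives an equation $E(u,y,z)$ with $u$ a linear form on $\ell$. Sections of a constant elliptic curve over $\PP^1$ are constant, and the corresponding lines meet only at the vertex. So we may take $u=t$.
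\end{proof}

\section{Lines through a fixed point}
From now on $n\ge4$. The goal of this section is the following theorem.

\begin{thm}\label{line}
\begin{enumerate}[(1)]
\item There is a closed subset $S\subset X$ with $\dim S\le1$ such that $\ev_1^{-1}(q)$ has dimension $n-3$ for $q\notin S$, and $n-2$ for $q\in S$.
\item If $X$ is not exceptional, then $\Mb_{0,1}(X,1)$ is irreducible. If $X$ is exceptional, it has two components. In either case each component has geometrically irreducible generic fiber over $X$.
\end{enumerate}
\end{thm}

We first describe the fibers. Let $\delta\le4$ and $q\neq w$, and choose coordinates with $q=(1:0:\dots:0)$. A line through $q$ can be parametrized with $x_0=1$, each other coordinate being a polynomial in $t$ that vanishes at $0$ and has degree at most the weight. These parametrizations form an affine cone $A_q$, and the points of $\ev_1^{-1}(q)$ are the $\mathbb{G}_m$-orbits in $A_q\setminus\{0\}$. The cone is defined by $c$ equations in $\mathbb{A}^{c+n-2}$, where $c$ is the sum of the degrees of the equations of $X$. For $\delta=5$, the fiber is cut out of the Segre threefold $\PP^1\times\PP^2$ by $6-n$ linear equations, as in \cite[\S3]{Oka}. In all cases $\ev_1$ is surjective, and its fibers have dimension at least $n-3$.

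\subsection{Proof of Theorem \ref{line}.(1)}
Let $S$ be the closed set where the fiber has dimension greater than $n-3$.

\begin{lem}\label{notcover}
Every fiber of $\ev_1$ has dimension at most $n-2$. If $\delta\ge4$, then $S=\emptyset$.
\end{lem}
\begin{proof}
Let $\delta\ge4$. The lines through $q$ lie in the embedded tangent space, hence in two distinct prime divisors of $|H|$. So $q\notin S$ by Lemma \ref{bb}.

For $\delta\le3$ we must show that the lines through $q$ do not cover $X$. If $q\in R$, they lie in $D_{\gamma(q)}$. If $\delta=2$ and $q\notin R$, they miss the other point over $\pi(q)$. If $\delta=1$ and $q=w$, they lie over $\Delta$. Finally, if $\delta=1$, $q\ne w$ and they cover $X$, then Lemma \ref{cone} applies to a general $\ell\ni\pi(q)$ and gives $q\in R$.
\end{proof}

\begin{lem}\label{eckardt}
If $\delta\le3$, then $S\cap R$ is finite.
\end{lem}
\begin{proof}
Let $q\in S\cap R$. The lines through $q$ cover the prime divisor $D=D_{\gamma(q)}$, which has isolated singularities. Since $\gamma$ is finite, we may discard those $q$ for which the hyperplane $\gamma(q)$ lies in $\Delta$. We first find coordinates with $q=(1:0:\dots:0)$, $u=x_m$ and
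\begin{equation}\label{coneform}
F=uG+F_0(\xi),
\end{equation}
where $\xi$ denotes the variables other than $x_0$ and $u$.

Choose the $x_i$ so that $\pi(q)=(1:0:\dots:0)$ and $\gamma(q)=V(u)$. Put $F_D=F|_{u=0}$, $x'=(x_1,\dots,x_{m-1})$ and $K=k(x')$. We must make $F_D$ independent of $x_0$. For $\delta=3$ this is automatic, as $D$ is a reduced cone.

Let $\delta=2$. The preimage of the generic line through $\pi(q)$ in $\gamma(q)$ splits, so $F_D=(y-c_1)(y-c_2)$ with $c_i\in\overline K[x_0]$. As $\gamma(q)\not\subset\Delta$, the $c_i$ are distinct and have coefficients in the separable closure $K^s$. The coordinate ring of $D$ is normal, hence so is $K^s[x_0,y]/(F_D)$. Thus $c_1-c_2$ has no zero, and $r=c_i-c_i(0)$ does not depend on $i$. It is Galois invariant and integral over $k[x_0,x']$, so it is a quadratic form in $x_0,x'$. The substitution $y\mapsto y+r$ turns $F_D$ into $F_D|_{x_0=0}$.

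Let $\delta=1$. Lemma \ref{cone}, applied over $\overline K$, gives $r,\sigma,\tau\in\overline K[x_0]$ that turn $F_D$ into a polynomial independent of $x_0$. We may assume that they vanish at $x_0=0$. They then define an isomorphism of two elliptic curves over the $x_0$-line that is the identity at $x_0=0$. The scheme of isomorphisms is unramified and separated over that line, so this isomorphism is unique and defined over $K$. By the integrality recalled before Lemma \ref{cone}, $r,\sigma,\tau$ lie in $k[x_0,x']$, and they are homogeneous by uniqueness. This proves \eqref{coneform}.

Let $\mathcal V$ be the scheme of graded automorphisms $g$ of $A$ with $g(F)\in(u)+k[\xi]$. Let $\mathcal P$ be the smooth group of graded automorphisms that preserve $ku$ and send each $\xi_j$ into $(u)+k[\xi]$. It acts freely on $\mathcal V$, and the point $q$ depends only on the orbit of $g$. It suffices to show that all orbits are open.

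Take $g\in\mathcal V$ and write $g(F)$ as in \eqref{coneform}. The smoothness of $X$ implies that $x_0^{e-1}$ occurs in $G$. Also $F_0$ defines a smooth hypersurface of the same type and of dimension $n-2$, because the cone over it has isolated singularities. A tangent vector to $\mathcal V$ at $g$ is a derivation $\theta$ of weight $0$ such that
\[
\theta(u)G+\sum_j\theta(\xi_j)\,\partial F_0/\partial\xi_j\in(u)+k[\xi].
\]
The sum has degree at most $e-2$ in $x_0$, so $\theta(u)\in ku$. Modulo $u$, the coefficient of $x_0^i$ with $i>0$ now gives a derivation of weight $-i$ that kills $F_0$. It vanishes by Lemma \ref{gauss}(2). Hence $\theta\in\operatorname{Lie}\mathcal P$, and the orbit is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}.(1)]
For $\delta\ge2$ we are done, because $R$ is an ample divisor when $\delta=2$, and $R=X$ when $\delta=3$. Let $\delta=1$ and suppose $\dim S\ge2$. By Lemma \ref{eckardt}, $S$ contains a complete integral curve $C$ that misses $R\cup\{w\}$.

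Let $B\to C$ be a finite cover by a smooth curve, and let $T\to B$ be the pullback of the Weierstrass family. It has a zero section $O$ and a tautological section $O'$. They are disjoint and lie in the smooth locus of $T\to B$. The sheaf $\omega_{T/B}$ is the pullback of $H|_B$, so adjunction gives
\[
(O'-O)^2=-2\deg H|_B\ne0.
\]
On the other hand, some $a(O'-O)$ with $a>0$ is principal on the normalization of the geometric generic fiber $E$. This is clear if $E$ is singular. If $E$ is smooth, the lines through the geometric generic point $q$ of $C$ sweep out a divisor in some $|aH|$. This divisor meets $E$ only at $q$, so $aq\sim aw$ on $E$.

After enlarging $B$, the $1$-cycle $a(O'-O)$ is therefore rationally equivalent to a combination of fibers, all fibers being integral. Intersecting with the Cartier divisor $O'-O$ gives $(O'-O)^2=0$, a contradiction.
\end{proof}

In particular, the preimage under $\ev_1$ of a proper closed subset has dimension at most $2n-4$. Hence every component of $\Mb_{0,1}(X,1)$ dominates $X$ and has dimension $2n-3$.

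\subsection{Proof of Theorem \ref{line}.(2): the nonexceptional case}
The theorem is a consequence of the following estimate.

\begin{prop}\label{obstructed}
If $X$ is not exceptional, then every irreducible family of obstructed lines that covers $X$ has dimension at most $2n-6$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{line}.(2) for $X$ not exceptional]
Let $\eta$ be the generic point of $X$. By the proposition, the obstructed lines through $\eta$ form a family of dimension at most $n-5$.

Let $\delta\le4$. The cone $A_\eta$ is a complete intersection of dimension $n-2\ge2$. As $q$ varies in $\{x_0\neq0\}$, the schemes $A_q\setminus\{0\}$ form a slice for the action of $\mathbb{G}_a\subset\mathrm{PGL}_2$ on an open subset of $\Hom(\PP^1,X,1)$. This slice is smooth at unobstructed lines. Hence $A_\eta$ is regular in codimension one, and so it is normal. It stays normal over $k(X)^s$, where it is connected because it is a cone. It is therefore geometrically irreducible.

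For $\delta=5$ no line is obstructed, as we see next. So the generic fiber is regular. It is geometrically connected, being a section of $\PP^1\times\PP^2$ by at most two hyperplanes, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstructed}: $\delta\ge2$]
Let $l$ be a line, with $l\not\subset R$ if $\delta=2$. Its normal bundle $N_l$ injects as a sheaf into the normal bundle of a line in a projective space. So all its summands have degree at most $1$. It has rank $n-1$ and degree $n-3$, so all its summands have degree at least $-1$. Thus $l$ is unobstructed.
\end{proof}

For the rest of the section $\delta=1$.

\begin{lem}\label{three}
Let $f$ be a nonvertical line not contained in $V(F_z)$, and let $Z=f^{-1}(R)$. Then $h^1(f^*T_X)\le1$. If equality holds, then $Z$ has length $3$ and $\gamma\circ f$ is constant on the scheme $Z$.
\end{lem}
\begin{proof}
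The length $c$ of $Z$ is at most $\deg F_z=3$. Projection to the $x$-coordinates gives an exact sequence
\[
0\to\OO(c-1)\to f^*\widehat T\to\OO(1)^{\oplus n}\xrightarrow{(F_{x_i})}\OO_Z(6)\to0.
\]
Write $\OO_Z=k[t]/(g)$, and let $L\subset\OO_Z$ be the span of the $F_{x_i}$. Then $H^1(f^*T_X)\cong\OO_Z/(L+tL)$. The space $L$ contains a unit, which we normalize to be $1$. If the quotient is nonzero, then $c=3$ and $L+tL=\langle1,t\rangle$. This forces $L=k$.
\end{proof}

Given $q\in R$, we use affine coordinates with $x_0=1$, with $q$ the origin, and with $\gamma(q)=V(u)$ for $u=x_{n-1}$. Then $T_qX=\{u=0\}$. Let $Q$ be the quadratic part of $F|_{u=0}$, let $Q(\cdot,\cdot)$ be its polar form on $T_qX$, and let $\Ker Q$ be the kernel of this bilinear form. For a coordinate $\zeta\ne u$ and $\xi\in T_qX$ we have $dF_\zeta(\xi)=Q(\partial_\zeta,\xi)$. Put $V=\langle\partial_y,\partial_z\rangle=\Ker d\pi_q$. The point $q$ is a node of its fiber if the polar form is nondegenerate on $V$, and a cusp otherwise.

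\begin{proof}[Proof of Proposition \ref{obstructed}: $\delta=1$]
Let $W$ be an irreducible covering family of obstructed lines with $\dim W\ge2n-5$. We show that $X$ is exceptional.

A general $l\in W$ satisfies the hypotheses of Lemma \ref{three}, and its image $\ell=\pi(l)$ does not lie in $\Delta$. By Lemmas \ref{bb} and \ref{gauss}, the lines joining two distinct points of a fiber of $\gamma$ form a family of dimension at most $n-2<2n-5$. So $Z=3q$ for a single point $q\in R$. In the coordinates above this says:
\begin{equation}\label{order3}
F_y,\ F_z,\ F_{x_1},\dots,F_{x_{n-2}}\ \text{ vanish to order at least $3$ along $l$ at $q$.}
\end{equation}
The pair $(q,\ell)$ belongs to
\[
I=\{(q,\ell)\mid q\in R,\ \pi(q)\in\ell\subset\gamma(q)\},
\]
which is a $\PP^{n-3}$-bundle over $R$ and has dimension $2n-5$. The assignment $l\mapsto(q,\ell)$ has fibers of dimension at most $1$, by Lemma \ref{bb}. Let $I'$ be the closure of its image. There are two cases:
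\begin{enumerate}[(a)]
\item $I'$ is a component of $I$.
\item $\dim I'=2n-6$, and for general $(q,\ell)\in I'$ the surface $\Sigma_\ell$ contains infinitely many lines of $W$ through $q$.
\end{enumerate}
In both cases $I'$ dominates a reduced component $\Gamma$ of $R$. Indeed, otherwise $I'$ is the whole preimage of a subvariety of $R$ of dimension $n-3\ge1$. That subvariety lies in $S$, contrary to Lemma \ref{eckardt}.

\begin{claim}\label{hessian}
At a general point $q\in\Gamma$ we have $T_qX=V+\Ker Q$.
\end{claim}
\begin{proof}
In case (a), $T_ql\subset\Ker Q$ by \eqref{order3}, and $T_ql$ maps to a general direction of $T_qX/V$. This proves the claim.

In case (b) we show that $Q=z^2$ in suitable coordinates. Apply Lemma \ref{cone} at the geometric generic point of $I'$. This gives an algebraic family of substitutions, parametrized by a variety that is quasi-finite and dominant over $I'$. Take a general member, over $(q,\ell)$, and choose coordinates in which it is the identity. Put $t=x_1$ and $v=(x_2,\dots,x_{n-2})$, with $\ell=\{v=u=0\}$. Then
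\[
F=E(t,y,z)+\sum_iv_iP_i(t,y,z)+(\text{terms of order $\ge2$ in $v$})+uG,
\]
with $G(0)\ne0$. Give $t,y,z$ the weights $1,2,3$. The terms of $P_i$ have weight at most $5$. They have weight at least $3$, by \eqref{order3} applied to infinitely many lines $y=bt^2$, $z=ct^3$.

Consider the substitutions
\begin{gather*}
t\mapsto t+\rho_1,\qquad y\mapsto y+\rho_2+\rho_3t,\qquad z\mapsto z+\rho_4+\rho_5t+\rho_6t^2+\rho_7y,\\
v\mapsto\alpha+\beta t,\qquad u\mapsto\alpha_0+\beta_0t\qquad(\alpha,\beta\in\mathbb{A}^{n-3}).
\end{gather*}
Let $\mathcal C$ be the closed subscheme of the parameter space on which $F$ is turned into a polynomial with no term of weight at most $5$. The substitutions of our family take this shape after composing with a weight-preserving change of $y$ and $z$. So $\mathcal C$ has dimension at least $2n-6$ at the origin. Its tangent space there is given by
\begin{equation}\label{linear}
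(\alpha_0+\beta_0t)\,G|_{u=v=0}+\sum_i(\alpha_i+\beta_it)P_i+\theta_\rho E\equiv0
\end{equation}
modulo terms of weight at least $6$. Here $\theta_\rho$ is the derivation of negative weight with coefficients $\rho_1,\dots,\rho_7$.

The terms of $\theta_\rho E$ have weights $3,4,5$. Hence \eqref{linear} forces $\alpha_0=\beta_0=0$. If moreover $\alpha=\beta=0$, then $\rho=0$ by Lemma \ref{gauss}(2). So the projection $(\alpha,\beta)\colon\mathcal C\to\mathbb{A}^{2n-6}$ is unramified at the origin. By the dimension bound it is \'etale there.

Taking $\beta=0$ and $\alpha$ a basis vector in \eqref{linear}, we see that the weight $3$ part of each $P_i$ is a multiple of $E_z$. We add a linear form in $v$ to $z$ so as to remove these parts. The preceding discussion remains valid, all terms of $P_i$ now have weight at least $4$, and
\[
Q=z^2+Q_0(v)
\]
for a quadratic form $Q_0$.

Fix $\beta'\in k^{n-3}$, and lift the arc $(\alpha,\beta)=(0,\varepsilon\beta')$ to $\mathcal C$. By \eqref{linear}, the first-order part of $\theta_\rho E$ has weight $5$. Lemma \ref{gauss}(2) then shows that $\rho_2,\rho_4,\rho_5$ are divisible by $\varepsilon^2$, as are $\alpha_0,\beta_0$. Perform the substitution, set $y=z=0$, and work in $k[\varepsilon,t]/(\varepsilon^3,t^3)$, whose maximal ideal satisfies $\mathfrak m^5=0$. The image of $t$ lies in $\mathfrak m$, and the images of $y,z,v_i$ lie in $\mathfrak m^2$. The image of $z$ lies in $(\varepsilon^2)+\mathfrak m^3$, so its square is zero. Therefore $E$ and all $v_iP_i$ map to zero, and what remains of $F$ is
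\[
(\alpha_0+\beta_0t)\cdot(\text{unit})+\varepsilon^2t^2Q_0(\beta')=0.
\]
The coefficients of $1$ and $t$ give $\alpha_0=\beta_0=0$ in this ring. Then $Q_0(\beta')=0$, so $Q_0=0$.
\end{proof}

Let $q\in\Gamma$ be general and $\xi\in T_q\Gamma$. Since $F_y$ and $F_z$ vanish on $\Gamma$, we have $Q(V,\xi)=0$. Thus $\xi\in\Ker Q$ by the claim, and $dF_{x_i}(\xi)=0$ for $1\le i\le n-2$. Euler's relation gives $dF_{x_0}(\xi)=0$ as well. So the differential of the finite map $\gamma|_\Gamma$ vanishes identically. Hence $p>0$, and the functions $F_{x_i}/F_u$ are $p$-th powers in $k(\Gamma)$.

Suppose that they are $p^j$-th powers. Their roots define a morphism on the normalization of $\Gamma$, so $\gamma^*\OO(1)=\OO(5)$ is the $p^j$-th power of a line bundle there. Put $\deg\Gamma=H^{n-2}\cdot\Gamma$, and let $\mu$ be the multiplicity of $R$ along $\Gamma$. Since $R$ is a complete intersection of degree $12$, we obtain
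\begin{equation}\label{divisible}
p^{j(n-2)}\ \text{ divides }\ 5^{n-2}\deg\Gamma,\qquad \mu\deg\Gamma\le12.
\end{equation}
We now distinguish two cases.

(i) \emph{The point $q$ is a node.} By Lemma \ref{cone} we are in case (a). Near $q$, the locus $F_y=F_z=0$ in the ambient space is \'etale over the $x$-space. In the completed local ring we therefore have $F\equiv\phi(x)$ modulo $(F_y,F_z)^2$. So $\Gamma$ is formally isomorphic to the smooth hypersurface $\phi=0$, and $\gamma$ is the Gauss map of this hypersurface. By \eqref{order3}, $\phi|_\ell$ vanishes to order at least $6$. This holds for a general tangent line $\ell$ at a general point.

Use $x_1,\dots,x_{n-2}$ as \'etale coordinates on $\Gamma$, and put $\psi=u|_\Gamma$. We have shown that the Hasse derivatives $D^J\psi$ vanish for $2\le|J|\le5$. Up to sign, the affine coordinates of $\gamma$ are $\psi_i=\partial\psi/\partial x_i$ and $\psi-\sum x_i\psi_i$. Hasse derivatives commute and obey the Leibniz rule, so these functions are killed by all $D^J$ with $1\le|J|\le5$. They are thus $p^j$-th powers, where $p^j$ is the least power of $p$ exceeding $5$. This power is $8$, $9$, $25$, or a prime at least $7$. Then \eqref{divisible} gives $\deg\Gamma\ge25$, a contradiction.

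(ii) \emph{The point $q$ is a cusp.} We use \eqref{divisible} with $j=1$, which excludes $p\ge7$. By the claim, every vector in the kernel of the polar form on $V$ lies in $\Ker Q$. If $p=3$, some nonzero combination of $F_y$ and $F_z$ therefore lies in $\mathfrak m_{X,q}^2$. So $\mu\ge2$ and $\deg\Gamma\le6$, which is not divisible by $9$. If $p=2$, the polar form is alternating, hence zero on $V$. Both $F_y$ and $F_z$ lie in $\mathfrak m_{X,q}^2$, so $\mu\ge4$ and $\deg\Gamma\le3$, which is not divisible by $4$.

Thus $p=5$, and we may write $X$ as $z^2=y^3+a_4y+a_6$. Both $a_4$ and $a_6$ vanish on the hypersurface $\pi(\Gamma)=V(g)$, with $g$ irreducible. As $X$ is smooth, $da_6$ vanishes nowhere on $V(g)$. So $a_6/g$ is a nonzero constant, $a_4=0$, and $\Gamma\cong V(a_6)$ is a smooth sextic of dimension at least $2$. Its Picard group is torsion free \cite[XI, 1.8]{SGA7}, so the fifth root of $\OO(5)$ found above is $\OO(1)$. Hence $\partial a_6/\partial x_i=L_i^5$ for linear forms $L_i$, first modulo $a_6$ and then identically. Euler's relation gives $a_6=\sum x_iL_i^5$. A smooth hypersurface with such an equation is projectively equivalent to the Fermat hypersurface \cite{Bea}. So $X$ is exceptional.
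\end{proof}

\subsection{Proof of Theorem \ref{line}.(2): the exceptional case}\label{fermat}
Let $X$ be exceptional, and let
\[
Y=V\Bigl(u^6-v^6-\sum x_i^6\Bigr)\subset\PP^{n+1}.
\]
In characteristic $5$ we have $(u^3+3v^3)^2-(uv)^3=u^6-v^6$. So there are two finite morphisms $Y\to X$, given by
\[
\varphi_1\colon(y,z)=(v^2,u^3),\qquad\varphi_2\colon(y,z)=(uv,\,u^3+3v^3).
\]
Both are Galois of degree $6$, with groups acting linearly. The first group is $\mu_3\times\mu_2$. The second is generated by $(u,v)\mapsto(\omega u,\omega^{-1}v)$ with $\omega^3=1$, and $(u,v)\mapsto(2v,3u)$.

\begin{lem}\label{lift}
Every line on $X$ is the image of a line on $Y$ under $\varphi_1$ or $\varphi_2$.
\end{lem}
\begin{proof}
A line is given by binary forms $x_i,y,z$ in $s,t$ of degrees $1,2,3$. The form $z^2-y^3=\sum x_i^6$ lies in the $\mathrm{GL}_2$-stable space $\langle s^6,s^5t,st^5,t^6\rangle$. Write $z=z_0s^3+z_1s^2t+z_2st^2+z_3t^3$.

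If $y$ is a square, then $y^3$ lies in this space. Otherwise we may assume $y=st$. In both cases
\[
z_1^2+2z_0z_2=0,\qquad z_2^2+2z_1z_3=0.
\]
In the first case we may arrange $z_3=0$. Then $z_1=z_2=0$, so $z$ is a cube and the line lifts along $\varphi_1$.

In the second case we also have $2(z_0z_3+z_1z_2)=1$. If $z_1z_2\neq0$, the displayed equations give $z_1z_2=4z_0z_3=-z_0z_3$, which is impossible. So $z_1=z_2=0$ and $2z_0z_3=1$. After rescaling $s$ and $t$ inversely we have $z=s^3+3t^3$, and the line lifts along $\varphi_2$.
\end{proof}

We recall the description of lines on $Y$ (cf.\ \cite{Che}). Rescale the coordinates so that $Y=V(\sum c_j^6)$. Take powers of vectors coordinatewise, and use the standard dot product. For general $a\in Y$, put $V_a=\langle a^5,a^{1/5}\rangle^\perp$. The lines on $Y$ through $a$ form the hypersurface
\[
Y_a=\{c^5\cdot c=0\}\subset\PP(V_a/ka)=\PP^{n-2}.
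\]
The pairing $(c,c')\mapsto c^5\cdot c'$ is nondegenerate on $V_a/ka$. Indeed, a vector $c$ in its left kernel lies in $\langle a,a^{1/25}\rangle$. But $a^{1/25}\in V_a$ would imply $\sum a_j^{126}=0$, which fails for general $a\in Y$. Thus $Y_a$ is a smooth sextic of dimension $n-3\ge1$, and it is irreducible.

\begin{proof}[Proof of Theorem \ref{line}.(2) for $X$ exceptional]
Let $U_i\subset\Mb_{0,1}(X,1)$ be the closure of the image under $\varphi_i$ of the family of the $Y_a$. It is irreducible of dimension $2n-3$. The Galois group permutes the preimages of a general point of $X$ transitively, so the general fiber of $U_i$ is the image of a single $Y_a$. Hence the generic fiber is geometrically irreducible.

Every component of $\Mb_{0,1}(X,1)$ dominates $X$, so $U_1\cup U_2$ is the whole space by Lemma \ref{lift}. On each line of $U_1$ the form $y$ is a square. However, $X$ contains the line
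\[
x_0=s,\quad x_1=\zeta t,\quad x_2=\dots=x_{n-1}=0,\quad y=st,\quad z=s^3+3t^3,
\]
where $\zeta^6=-1$. Thus $U_1\ne U_2$.
\end{proof}

The proof shows that $u$ and $v$ are independent on a general line of $Y_a$. A general line of either $U_i$ therefore misses $R=\{y=z=0\}$. It is unobstructed by Lemma \ref{three}.

\section{Rational curves of arbitrary degree}
Put $r=n-1\ge3$. Set $\epsilon(q)=1$ for $q\in S$, and $\epsilon(q)=0$ otherwise. The following estimate adapts \cite[Proposition 2.5]{CS}; see also \cite{Gla}. We give the proof since $S$ is not known to be finite.

\begin{prop}\label{dimension}
For all $d\ge1$ and $q\in X$, the fiber $\ev_d^{-1}(q)$ has dimension at most $rd-2+\epsilon(q)$. Its boundary has dimension at most $rd-3+\epsilon(q)$.
\end{prop}
\begin{proof}
For $d=1$ this is Theorem \ref{line}. Let $d\ge2$. A boundary point is obtained by gluing a map of degree $d_2\ge1$ to a point of the universal curve $\mathcal T$ over $\ev_{d_1}^{-1}(q)$, where $d_1=d-d_2\ge1$. By induction, $\dim\mathcal T\le rd_1-1+\epsilon(q)$.

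The part of $\mathcal T$ that maps to $S$ has dimension at most $rd_1-2+\epsilon(q)$. Over the boundary this holds by induction. It also holds over irreducible curves not contained in $S$, where this part has finite fibers. Finally, pointed maps from $\PP^1$ into $S$ cover one of finitely many rational curves. They depend on at most $2d_1-2$ parameters, and $2d_1-1\le rd_1-2$.

Adding the bound for the fibers of $\ev_{d_2}$ gives the estimate for the boundary. Every component of $\ev_d^{-1}(q)$ has dimension at least $rd-2\ge n$. By Lemma \ref{bb} it meets the boundary, and it does so in codimension at most $1$. The first estimate follows.
\end{proof}

It follows that $\Mb_{0,0}(X,d)$ has pure dimension $rd+n-3$, and so it is a local complete intersection. It also follows that every component of $\Mb_{0,1}(X,d)$ dominates $X$.

Let $f\colon C\to X$ be an unramified stable map, with normal bundle $N_f$. We use two standard facts (see \cite[\S2]{GHS}). If $H^1(N_f)=0$, then $f$ is a smooth point of the stack. If $C$ has two components, the restriction of $N_f$ to one of them is obtained from the normal bundle of that component by allowing a simple pole at the node, in the direction of the other branch.

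\begin{lem}\label{hexagon}
For each $d\ge1$ there is an unramified map $f_d$ from a chain of $d$ curves, each mapping to a line, such that $H^1(N_{f_d})=0$. For $d\ge2$ the bundle $N_{f_d}$ is globally generated.
\end{lem}
\begin{proof}
The surface $\Sigma$ of Lemma \ref{surface} is a blowup of $\PP^2$ in at least four points in general position. So it contains a hexagon of lines. Map the chain $C$ to consecutive sides of the hexagon, going around as often as necessary. There is an exact sequence
\[
0\to\omega_C\otimes f_d^*\OO(H)\to N_{f_d}\to f_d^*\OO(H)^{\oplus(n-2)}\to0.
\]
The line bundle on the left has degree $-1$ if $d=1$. If $d\ge2$, it has degree $0$ on the two ends and degree $1$ on the other components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=1$, use Theorem \ref{line}. The stack is generically smooth, by Lemma \ref{hexagon} and the last paragraph of Section 3, and hence it is reduced. Let $d\ge2$, and assume the theorem in lower degrees.

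Let $d_1+d_2=d$, and let $U,U'$ be components of $\Mb_{0,1}(X,d_1)$ and $\Mb_{0,1}(X,d_2)$. Every component of $U\times_XU'$ has dimension at least $rd+n-4$. By Proposition \ref{dimension}, the part over a proper closed subset of $X$ has dimension at most
\[
\max\{(n-1)+(rd-4),\ 1+(rd-2)\}=rd+n-5.
\]
The generic fiber is geometrically irreducible by induction. So $U\times_XU'$ is irreducible of dimension $rd+n-4$. Let $\partial(U,U')\subset\Mb_{0,0}(X,d)$ be its image under gluing. These images cover the boundary. By Lemma \ref{bb}, every component of $\Mb_{0,0}(X,d)$ meets the boundary in codimension one. Hence every component contains some $\partial(U,U')$.

If $X$ is not exceptional, $U$ and $U'$ are determined by $d_1$ and $d_2$. Then every $\partial(U,U')$ contains the smooth point $f_d$, so there is only one component. In the exceptional case we also need the following.

\begin{claim}\label{link}
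Let $X$ be exceptional, and let $U'$ be a component of $\Mb_{0,1}(X,d-1)$. Then $\partial(U_1,U')\cap\partial(U_2,U')$ contains a smooth point of $\Mb_{0,0}(X,d)$.
\end{claim}
\begin{proof}
We use the notation of \S\ref{fermat}. Let $q\in X$ be general, and let $l=\varphi_i(\lambda)$ be any line through $q$, where $\lambda=\langle a,c\rangle$ and $\varphi_i(a)=q$. The linear space $\Lambda_\lambda=\langle a^5,c^5\rangle^\perp\cong\PP^{n-1}$ contains $\lambda$ and is tangent to $Y$ along it. As $\varphi_i$ is \'etale at $a$, we get a map
\[
N_{\lambda/\Lambda_\lambda}=\OO(1)^{\oplus(n-2)}\to N_l
\]
that is injective at $q$. Let $N_l^+$ be the saturation of its image. It is ample, and $N_l/N_l^+$ has negative degree, so $N_l^+$ depends only on $l$. By Lemma \ref{three} the quotient is $\OO(-1)$ or $\OO(-2)$, and it is $\OO(-1)$ when $l$ is unobstructed.

Say that a curve through $q$ is \emph{transverse} to $l$ if its direction at $q$ does not lie in $N_l^+$. Attaching a transverse curve at $q$ leaves $N^+_l$ saturated and raises the degree of the quotient by one.

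The lines through $a$ on which $u$ and $v$ are proportional include a hyperplane section of $Y_a$. So there is a line $l_0$ through $q$ on which $y=b_0t^2$ and $z=c_0t^3$, for constants $b_0,c_0$ and a linear form $t$. Such a line lifts along both $\varphi_1$ and $\varphi_2$: take $(u,v)$ equal to $t$ times a constant vector. Hence $(l_0,q)\in U_1\cap U_2$.

Let $l$ be a general line of $U_i$ through $q$, and lift $l_0$ and $l$ along $\varphi_i$ to the same point $a$. The pairing on $V_a/ka$ is nondegenerate and $Y_a$ spans $\PP^{n-2}$. So each of $l,l_0$ is transverse to the other.

Let $C$ be a general member of $U'$ over $q$, and let $f$ be the map obtained by gluing $l_0$ and $C$ at $q$. If $d=2$, then $C$ is a line $l$ as above. So $f$ is unramified and $N_f|_C$ is globally generated.

Let $d\ge3$. By induction and Lemma \ref{hexagon}, $C$ is an unramified map from $\PP^1$ with globally generated normal bundle. Transversality to $l_0$ at the marked point is an open condition on the irreducible fiber $\ev_{d-1}^{-1}(q)$. It holds for $l$ with a curve attached at another point, and hence it holds for $C$. So again $f$ is unramified and $N_f|_C$ is globally generated.

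In both cases $N_f|_{l_0}$ is an extension of $\OO$ or $\OO(-1)$ by an ample bundle. Thus $H^1(N_f|_C(-q))=0$ and $H^1(N_f|_{l_0})=0$, which gives $H^1(N_f)=0$.
\end{proof}

By the claim and the symmetry $\partial(U,U')=\partial(U',U)$, each divisor with $d_1=1$ or $d_2=1$ lies in a unique component, and this component is the same for all of them. One of these divisors contains $f_d$, and so do all those with $d_1,d_2\ge2$. So $\Mb_{0,0}(X,d)$ is irreducible in the exceptional case too.

It is generically smooth, hence reduced. Its general member has domain $\PP^1$ and globally generated normal bundle by Lemma \ref{hexagon}, so it is free.

It remains to treat the generic fiber of $\ev_d$. As in \cite{dJS,Kri}, we use a family of reducible curves. Choose $U,U'$ of degrees $1$ and $d-1$ with $f_d\in\partial(U,U')$. Let $T$ parametrize a general pointed line in $U$, a general second point on it, and a member of $U'$ attached at that second point. The variety $T$ is built over $X$ in three steps, each with geometrically irreducible generic fiber. So $k(X)$ is separably closed in $k(T)$.

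A general point of $T$ maps to a smooth point of the integral stack $\Mb_{0,1}(X,d)$. The coarse space $M$ therefore has a normal local ring at the image of the generic point of $T$. This ring contains the separable closure of $k(X)$ in $k(M)$, which thus embeds in $k(T)$ and equals $k(X)$. Hence the generic fiber of $\ev_d$ is geometrically irreducible.
\end{proof}

\section{Geometric Manin's Conjecture}
Geometric Manin's Conjecture predicts, among other things, the number and the dimensions of the families of rational curves of large degree; see \cite{LT} for positive characteristic. For our varieties no family has to be discarded, and the count is exact from degree $2$ on.

\begin{cor}
Let $X$ be a del Pezzo manifold of Picard rank $1$ and dimension $n\ge4$, and let $d\ge2$. Then $\Hom(\PP^1,X,d)$ is integral of dimension $(n-1)d+n$, and its general member is free. If $X$ is defined over a finite field $\mathbb{F}$, then for the finite extensions $\mathbb{F}'$ of $\mathbb{F}$ we have
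\[
\#\Hom(\PP^1,X,d)(\mathbb{F}')=|\mathbb{F}'|^{(n-1)d+n}\bigl(1+O_{X,d}(|\mathbb{F}'|^{-1/2})\bigr).
\]
\end{cor}
\begin{proof}
The scheme $\Hom(\PP^1,X,d)$ is a $\mathrm{PGL}_2$-torsor over a dense open substack of $\Mb_{0,0}(X,d)$. Apply Theorem \ref{main} and the Lang--Weil estimate.
\end{proof}

\end{document}
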